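\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Inc}{Inc}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rH}{\widetilde H}
\newcommand{\F}{\mathcal F}

\begin{document}

\title{On the Cohen--Macaulay property of invariant chains of monomial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A chain of ideals that is invariant under the symmetric groups, or under increasing maps, is determined by finitely many of its members. Juhnke-Kubitzke, Le and R\"omer asked for a characterization of the chains that are eventually Cohen--Macaulay. We prove that no effective characterization exists: over every field the property is $\Sigma^0_2$-complete, already for symmetric chains of edge ideals. Moreover, every set of integers decidable in logarithmic space is the set of indices at which some such chain is Cohen--Macaulay. For symmetric chains of monomial ideals of bounded dimension, by contrast, one explicit member of the chain decides the question.
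\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field and let $R_n=K[x_{k,j}\mid 1\le k\le c,\ 1\le j\le n]$ be the polynomial ring with $c$ rows and $n$ columns of variables. Chains of ideals $I_n\subseteq R_n$ that are invariant under permutations of the columns ($\Sym$), or under increasing maps of the columns ($\Inc$), have strong finiteness properties. Such a chain is generated by one of its members \cite{AH,Co,HS}, and the dimension of $R_n/I_n$ is eventually linear in $n$ \cite{LNNR,NR}. It is natural to hope that the generators also reveal whether the rings $R_n/I_n$ are eventually Cohen--Macaulay. This is the first question in the concluding list of open problems of the survey of Juhnke-Kubitzke, Le and R\"omer.

\begin{problem}[{\cite[Problem 7.1]{JLR}}]\label{prob}
Characterize the $\Sym$- or $\Inc$-invariant chains $(I_n)_{n\ge1}$ such that $I_n$ is Cohen--Macaulay for all $n\gg0$.
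\end{problem}

Most earlier work concerns $c=1$. For $\Sym$-invariant chains of monomial ideals, Murai \cite{Mu} showed that the Cohen--Macaulay property does not change once the chain has stabilized, and a combinatorial criterion is recorded in \cite[Theorem 7.2]{JLR}. For nonzero saturated $\Inc$-invariant chains of monomial ideals, the depth is eventually constant by a theorem of Le and Nguyen \cite{LN}. The eventual depth of $\Inc$-invariant chains of edge ideals is determined in \cite{HHLNN}, and Anwar, Ghayas and Javed \cite{AGJ} recently studied the Cohen--Macaulay property along five families of such chains. For arbitrary $c$, necessary conditions are given in \cite[Section 4]{LNNR}.

We show that Problem~\ref{prob} has no effective solution. The terminology is recalled in Sections~\ref{sec_prelim} and~\ref{sec_undec}.

\begin{thm}\label{thm_undec}
Over any field, the problem of deciding whether an invariant chain of monomial ideals, given by generators, is eventually Cohen--Macaulay is $\Sigma^0_2$-complete. This remains true within each of the following classes:
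\begin{enumerate}[\rm(i)]
\item $\Sym$-invariant chains of edge ideals with $\dim R_n/I_n=n+2$;
\item $\Inc$-invariant chains of edge ideals with $\dim R_n/I_n$ constant;
\item $\Sym$-invariant chains of squarefree monomial ideals with $c$ rows, where $c$ is any fixed integer above an absolute constant.
\end{enumerate}
\end{thm}

Thus the property is undecidable, and neither the property nor its failure can always be confirmed by a finite certificate that an algorithm checks. The reason is that the Cohen--Macaulay members of a chain can be distributed almost at will.

\begin{thm}\label{thm_sets}
Let $S$ be a set of positive integers such that $n\in S$ can be decided by a Turing machine in space $O(\log n)$. Then there are chains of edge ideals, one as in Theorem~\ref{thm_undec}(i) and one as in Theorem~\ref{thm_undec}(ii), such that over every field $I_n$ is Cohen--Macaulay if and only if $n\in S$.
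\end{thm}

For instance, $I_n$ may be Cohen--Macaulay exactly when $n$ is prime. The classes (i) and (ii) of Theorem~\ref{thm_undec} are close to optimal: if one imposes both $\Sym$-invariance and bounded dimension, then Problem~\ref{prob} has an explicit answer for monomial ideals.

\begin{thm}\label{thm_bounded}
Let $(I_n)_{n\ge1}$ be a $\Sym$-invariant chain of proper monomial ideals with $\dim R_n/I_n$ bounded. Assume that it is generated by $I_r$, and that the minimal generators of $I_r$ have exponents at most $w$. Then the dimension and the depth of $R_n/I_n$ are constant for
\[
n\ge N=4cr(w+1)^c.
\]
In particular, the chain is eventually Cohen--Macaulay if and only if $I_N$ is Cohen--Macaulay.
\end{thm}

One step in the proofs resembles the mechanism by which Le and Nguyen, refining an argument of Murai \cite{Mu}, pass from $I_n$ to $I_{n+1}$ in \cite[Lemma 3.2]{LN}. A homology class dies as soon as it lies in a cone, and an exact sequence records the effect of its death. In their work the cones are forced by the symmetry. For Theorems~\ref{thm_undec} and~\ref{thm_sets} we prescribe the cones instead, spending one row of variables on each family of them. Some of the cones kill the unwanted classes in all proper links, so that the Cohen--Macaulay property depends on a single homology group (Lemma~\ref{lem_cones}). The others make this group count the non-halting components of a counter machine (Lemma~\ref{lem_components}). The reading of a deterministic computation as an undirected connectivity problem is classical; see \cite{LP}. For Theorem~\ref{thm_bounded} we add a copy of a column, as Le and Nguyen add a last variable. We then induct by passing to the new column, in the spirit of their colon ideals \cite[Section 4]{LN}.

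Section~\ref{sec_prelim} collects background on chains, simplicial complexes and counter machines. The chains of edge ideals are constructed in Section~\ref{sec_edge}, where Theorem~\ref{thm_sets} is proved. Sections~\ref{sec_undec} and~\ref{sec_bounded} contain the proofs of Theorems~\ref{thm_undec} and~\ref{thm_bounded}. Two questions are raised in Section~\ref{sec_open}, and two routine lemmas are proved in the Appendix.

\section{Preliminaries}\label{sec_prelim}

We fix terminology and state two auxiliary lemmas. Write $\N=\{1,2,\dots\}$ and $[n]=\{1,\dots,n\}$.

\subsection{Invariant chains}
For $m\le n$, let $\Sym_{m,n}$ be the symmetric group on $[n]$, and let $\Inc_{m,n}$ be the set of strictly increasing maps $[m]\to[n]$. Both act on column indices. For $\Pi\in\{\Sym,\Inc\}$, a chain of ideals $I_n\subseteq R_n$ is \emph{$\Pi$-invariant} if $\Pi_{m,n}(I_m)\subseteq I_n$ for all $m\le n$. By \cite{HS} there is then an $r$ with $I_n=\langle\Pi_{r,n}(I_r)\rangle$ for all $n\ge r$, and we say that the chain is \emph{generated by} $I_r$. As input to an algorithm, a chain of monomial ideals is given by $\Pi$, $c$, $r$ and monomial generators of $I_r$. A chain is \emph{saturated} if $I_n=I_{n+1}\cap R_n$ for all $n$.

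Any set with $c$ elements may index the rows. We identify a variable with its pair (row, column).

\subsection{Simplicial complexes}
Homology has coefficients in $K$. Hochster's formula for local cohomology \cite[Theorem 5.3.8]{BH} gives
\begin{equation}\label{eq_hochster}
\depth K[\Delta]=\min\{|F|+l+1\mid F\in\Delta,\ \rH_l(\lk_\Delta F)\ne0\}.
\end{equation}
The edge ideal of a graph is the Stanley--Reisner ideal of its independence complex.

For a finite set $Y$, let $K^Y$ be the vector space with basis $Y$, and let $Z(Y)\subseteq K^Y$ be the span of the differences $y-y'$. Let $Y_0,\dots,Y_m$ be disjoint nonempty finite sets. For $\F\subseteq Y_0\times\dots\times Y_m$ we write $\langle\F\rangle$ for the complex with facets $\{y_0,\dots,y_m\}$, $y\in\F$. The complex $\langle Y_0\times\dots\times Y_m\rangle$ is the join of the discrete sets $Y_i$. Its space of $m$-chains is $\bigotimes_iK^{Y_i}$, and its $m$th reduced homology is the subspace $\bigotimes_iZ(Y_i)$.

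\begin{lem}\label{lem_join}
Fix $b_i\in Y_i$ for each $i$. Let $\F\subseteq Y_0\times\dots\times Y_m$ be nonempty and closed under replacing any entry $y_i$ by $b_i$. Then $\langle\F\rangle$ is Cohen--Macaulay of dimension $m$. A basis of $\rH_m(\langle\F\rangle)$ is formed by the tensors $(y_0-b_0)\otimes\dots\otimes(y_m-b_m)$, where $y\in\F$ and $y_i\ne b_i$ for all $i$.
\end{lem}

\subsection{Counter machines}
A \emph{machine} $M$ with $k\ge1$ counters has a finite set $T$ of states, a halting state $h\in T$, and for each $t\ne h$ an instruction $(i,\varepsilon,t^+,t^0)$ with $i\in[k]$, $\varepsilon=\pm1$ and $t^+,t^0\in T$. A \emph{configuration of capacity $n$} is a pair $(t,v)\in T\times\{0,\dots,n\}^k$. For $t\ne h$ its \emph{successor} is
\[
(t^+,v+\varepsilon\mathbf 1_i)\ \text{ if }\ 0\le v_i+\varepsilon\le n,\qquad (t^0,v)\ \text{ otherwise},
\]
where $\mathbf 1_i$ is the $i$th unit vector. We say that the instruction \emph{succeeds} or \emph{fails} accordingly. Set
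\[
S(M)=\{n\in\N\mid M\text{ reaches $h$ from every configuration of capacity }n\}.
\]
Replacing each $t\ne h$ by two copies that are used alternately does not change $S(M)$. So we may assume that $t^+\ne t$ and $t^0\ne t$ in every instruction.

\begin{ex}
Take one counter and three states $t_0,t_1,t_2$ besides $h$. The states $t_0$ and $t_1$ try to increase the counter, and pass to each other on success. On failure, $t_0$ goes to $h$ and $t_1$ goes to $t_2$. The state $t_2$ empties the counter and then goes to $t_0$. Here $S(M)$ is the set of even numbers.
\end{ex}

Halting from one initial configuration can be converted into halting from all configurations.

\begin{lem}\label{lem_clock}
From a machine $M_0$ with a start state one can compute a machine $M$ with the following property: $n\in S(M)$ if and only if $M_0$, run with capacity $n$ from its start state with empty counters, halts.
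\end{lem}

\section{Chains of edge ideals}\label{sec_edge}

This section shows that invariant chains of edge ideals can simulate any machine.

\begin{thm}\label{thm_machine}
From a machine $M$ with $k$ counters one can compute
\begin{enumerate}[\rm(i)]
\item a saturated $\Sym$-invariant chain of edge ideals, generated by $I_2$, with $\dim R_n/I_n=n+2$;
\item an $\Inc$-invariant chain of edge ideals, generated by $I_3$, with $\dim R_n/I_n=k+2$.
\end{enumerate}
For both chains, over every field and for every $n\ge1$,
\[
\dim R_n/I_n-\depth R_n/I_n=\begin{cases}0&\text{if }n\in S(M),\\ 1&\text{if }n\notin S(M).\end{cases}
\]
\end{thm}

The first step isolates a single obstruction to the Cohen--Macaulay property.

\begin{lem}\label{lem_cones}
Let $\Sigma$ be a Cohen--Macaulay complex of dimension $m\ge0$. Let $(\Sigma^\rho)_{\rho\in P}$ be a finite family of Cohen--Macaulay subcomplexes of dimension $m$, such that the star of each vertex of $\Sigma$ lies in some $\Sigma^\rho$. Regard the elements of $P$ as new vertices, and set
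\[
\Delta=\Sigma\cup\bigcup_{\rho\in P}\rho*\Sigma^\rho,\qquad Q=\rH_m(\Sigma)\Big/\sum_{\rho\in P}\rH_m(\Sigma^\rho).
\]
Then $\dim K[\Delta]=m+2$. The depth of $K[\Delta]$ is $m+2$ if $Q=0$, and $m+1$ otherwise.
\end{lem}

\begin{proof}
The dimension is clear. Let $F\in\Delta$. If $F$ contains some $\rho\in P$, then $\lk_\Delta F=\lk_{\Sigma^\rho}(F\setminus\rho)$ has reduced homology only in degree $m+1-|F|$.

Now let $F\in\Sigma$. Put $e=m-|F|$ and $L=\lk_\Sigma F$. For those $\rho$ with $F\in\Sigma^\rho$, put $L^\rho=\lk_{\Sigma^\rho}F$. All these complexes have reduced homology only in degree $e$. Since $\lk_\Delta F=L\cup\bigcup_\rho\rho*L^\rho$, the $l$th homology of the pair $(\lk_\Delta F,L)$ is $\bigoplus_\rho\rH_{l-1}(L^\rho)$. Hence $\rH_l(\lk_\Delta F)=0$ for $l<e$, and there is an exact sequence
\[
\bigoplus_\rho\rH_e(L^\rho)\to\rH_e(L)\to\rH_e(\lk_\Delta F)\to0.
\]
For $F=\emptyset$ this gives $\rH_m(\Delta)=Q$. If $F\neq\emptyset$, choose $\rho$ such that $\Sigma^\rho$ contains the star of a vertex of $F$. The inclusion $L\subseteq\lk_\Delta F$ then factors through the cone $\rho*L$, so it is zero in reduced homology. Thus $\rH_e(\lk_\Delta F)=0$, and the claim follows from \eqref{eq_hochster}.
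\end{proof}

We apply the lemma to joins. Let $X_0,\dots,X_m$ be disjoint nonempty finite sets. A \emph{box} is a tuple $Y=(Y_0,\dots,Y_m)$ with $\emptyset\ne Y_i\subseteq X_i$. To a family of boxes $(Y^\rho)_{\rho\in P}$ we attach a graph $G$ on $X_0\sqcup\dots\sqcup X_m\sqcup P$. Its edges are the pairs inside one of the sets $X_0,\dots,X_m,P$, and the pairs $\{\rho,x\}$ with $x\in X_i\setminus Y_i^\rho$. The independence complex of $G$ is the complex $\Delta$ of Lemma~\ref{lem_cones} for $\Sigma=\langle\prod_i X_i\rangle$ and $\Sigma^\rho=\langle\prod_i Y_i^\rho\rangle$. These complexes are Cohen--Macaulay by Lemma~\ref{lem_join}, and
\[
Q=\bigotimes_{i=0}^mZ(X_i)\Big/\sum_{\rho\in P}\bigotimes_{i=0}^mZ(Y_i^\rho).
\]

\begin{defn}\label{def_system}
Let $T$ be a finite set of states with $h\in T$, let $o$ be a new symbol, and put $X_0=(T\sqcup\{o\})\times[n]$. For $i\in[m]$ let $X_i=O_i\sqcup D_i$ with $O_i\ne\emptyset$. Suppose that for each $t\in T$ we are given a surjection $\lambda_t\colon D_i\to A_i$ onto a set $A_i$. Elements of $T\times A_1\times\dots\times A_m$ are called \emph{nodes}.

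A \emph{rule} from $t$ to $t'\ne t$ is a tuple of subsets $E_i\subseteq D_i$, $i\in[m]$. For each $(p_1,\dots,p_m)\in\prod_iE_i$ it joins the nodes
\[
(t,\lambda_t(p_1),\dots,\lambda_t(p_m))\quad\text{and}\quad(t',\lambda_{t'}(p_1),\dots,\lambda_{t'}(p_m)).
\]
A set of rules thus defines an undirected graph $\Gamma$ on the nodes. The \emph{associated boxes} are the following, where every factor not mentioned is the whole set $X_i$.
\begin{enumerate}
\item[(B1)] $Y_0=\{s\}\times[n]$, for $s\in T\sqcup\{o\}$.
\item[(B2)] $Y_i=O_i$, and $Y_i=\{p\}$, for $i\in[m]$ and $p\in D_i$.
\item[(B3)] $Y_0=\{t,o\}\times[n]$ and $Y_i=\lambda_t^{-1}(a)$, for $t\in T$, $i\in[m]$ and $a\in A_i$.
\item[(B4)] $Y_0=\{h,o\}\times[n]$.
\item[(B5)] $Y_0=\{t,t'\}\times[n]$ and $Y_i=O_i\cup E_i$ for all $i\in[m]$, for each rule from $t$ to $t'$.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem_components}
Let $(Y^\rho)_{\rho\in P}$ list the associated boxes, possibly with repetitions. Then the hypotheses of Lemma~\ref{lem_cones} hold, and $Q$ has a basis indexed by the connected components of $\Gamma$ that contain no node with state $h$.
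\end{lem}

\begin{proof}
The star of any vertex of $\Sigma$ lies in a box of type (B1) or (B2). We compute $Q$ by imposing the relations in order.

The quotient of $Z(X_0)$ by the spaces $Z(\{s\}\times[n])$ has the basis $e_t=(t,1)-(o,1)$, $t\in T$. Fix $o_i\in O_i$. The quotient $Z(X_i)/Z(O_i)$ has the basis $e_p=p-o_i$, $p\in D_i$. Singletons impose no relation. So (B1) and (B2) leave the space
\[
\bigoplus_{t\in T}e_t\otimes K^{D_1}\otimes\dots\otimes K^{D_m}.
\]
The space $Z(\{t,o\}\times[n])$ maps onto $Ke_t$. The spaces $Z(\lambda_t^{-1}(a))$, $a\in A_i$, span the kernel of the surjection $K^{D_i}\to K^{A_i}$ induced by $\lambda_t$. Hence (B3) reduces the summand of $t$ to $e_t\otimes K^{A_1}\otimes\dots\otimes K^{A_m}$. What remains is the vector space with the nodes as basis.

The box (B4) kills the nodes with state $h$. A box (B5) contributes the span of the tensors $(e_t-e_{t'})\otimes e_{p_1}\otimes\dots\otimes e_{p_m}$ with $p_i\in E_i$. Their images are the differences of the nodes joined by the rule.
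\end{proof}

We can now build the two chains.

\begin{proof}[Proof of Theorem~\ref{thm_machine}]
In both parts we choose the data of Definition~\ref{def_system} together with a state-preserving surjection $\varphi$ from the nodes onto the configurations of capacity $n$. It will have two properties:
\begin{enumerate}[\quad\rm(a)]
\item the ends of each edge of $\Gamma$ are mapped to a configuration and its successor;
\item each node $z$ with state other than $h$ has a neighbor that is mapped to the successor of $\varphi(z)$.
\end{enumerate}
If $M$ halts from $\varphi(z)$, then by (b) the component of $z$ contains a node with state $h$. The converse follows from (a), because $M$ halts from a configuration if and only if it halts from its successor. By Lemma~\ref{lem_components}, $Q=0$ if and only if $n\in S(M)$. Lemma~\ref{lem_cones} then shows that the edge ideal $I_n$ of the graph $G=G_n$ has dimension $m+2$ and the stated depth.

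To view $I_n$ as an ideal of $R_n$, we index the boxes by pairs $(\rho,j)$. Here $j\in[n]$, and $\rho$ lies in a finite set of \emph{types} that does not depend on $n$. A box that does not depend on $j$ is listed $n$ times. Each type is one row of variables.

\smallskip
(i) Let $m=n$ and $A=\{0,1\}^k$, and let $A^T$ be the set of maps $T\to A$. For $j\in[n]$ put
\[
A_j=A,\qquad O_j=\{(o,j)\},\qquad D_j=A^T\times\{j\},\qquad\lambda_t(p,j)=p(t).
\]
The sets $X_1,\dots,X_n$ are the columns of a block of rows indexed by $A^T\sqcup\{o\}$, taken disjoint from the rows of $X_0$. Define $\varphi(t,a_1,\dots,a_n)=(t,a_1+\dots+a_n)$. The instruction $(i,\varepsilon,t^+,t^0)$ of a state $t$ gives the following rules.
\begin{itemize}
\item For each $j\in[n]$ there is a rule from $t$ to $t^+$. The set $E_j$ is defined by $p(t^+)=p(t)+\varepsilon\mathbf 1_i$, and $E_l$ is defined by $p(t^+)=p(t)$ for $l\ne j$.
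\item There is one rule from $t$ to $t^0$. Every $E_l$ is defined by $p(t^0)=p(t)$ and $p(t)+\varepsilon\mathbf 1_i\notin A$.
\end{itemize}
The instruction succeeds at $\varphi(t,a_1,\dots,a_n)$ exactly when $a_j+\varepsilon\mathbf 1_i\in A$ for some $j$. This gives (a) and (b).

The boxes fall into finitely many types $\rho$ such that the box $(\rho,j)$ has factors
\[
Y_0=U_\rho\times[n],\qquad Y_j=V'_\rho\times\{j\},\qquad Y_l=V_\rho\times\{l\}\quad(l\in[n]\setminus\{j\}),
\]
with $U_\rho,V_\rho,V'_\rho$ independent of $j$ and $n$. Therefore adjacency of two vertices of $G_n$ depends only on their rows and on whether their columns coincide. So the chain is saturated, $\Sym$-invariant and generated by $I_2$.

\smallskip
(ii) Let $m=k$. For $i\in[k]$ take disjoint copies of the sets
\[
O_i=\{o\}\times[n],\qquad D_i=\{0,1\}^T\times[n],
\]
and put $A_i=\{0,\dots,n\}$ and $\lambda_t(p,l)=l-1+p(t)$. The nodes are the configurations, and $\varphi$ is the identity. The instruction $(i,\varepsilon,t^+,t^0)$ of a state $t$ gives two rules.
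\begin{itemize}
\item In the rule from $t$ to $t^+$, the set $E_i$ is defined by $p(t^+)=p(t)+\varepsilon$, and $E_{i'}$ is defined by $p(t^+)=p(t)$ for $i'\ne i$.
\item In the rule from $t$ to $t^0$, the set $E_{i'}$ is defined by $p(t^0)=p(t)$ for $i'\ne i$, and
\[
E_i=\begin{cases}\{(p,n)\mid p(t)=p(t^0)=1\}&\text{if }\varepsilon=1,\\ \{(p,1)\mid p(t)=p(t^0)=0\}&\text{if }\varepsilon=-1.\end{cases}
\]
\end{itemize}
These rules join each configuration with state $t$ to its successor and create no other edges. So (a) and (b) hold.

For fixed $i$ and $p$, the boxes $Y_i=\{(p,j)\}$, $j\in[n]$, form one type. For fixed $i$ and $t$, so do the boxes (B3) with
\[
Y_i=\lambda_t^{-1}(j)=\{(p,j)\mid p(t)=1\}\cup\{(p,j+1)\mid p(t)=0,\ j<n\},\qquad j\in[n].
\]
Every other box is listed $n$ times. This includes the boxes with $Y_i=\lambda_t^{-1}(0)=\{(p,1)\mid p(t)=0\}$. Consequently, for any two rows $x,x'$ in a suitable order, the condition for $(x,j)$ and $(x',l)$ to be adjacent is one of
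\[
\text{never},\qquad\text{always},\qquad l\ne j,\qquad l\ne j+1,\qquad l\ne1,\qquad l\ne n.
\]
Each condition is preserved by increasing maps $[n]\to[n']$, with $n'$ in place of $n$ in the last one. So the chain is $\Inc$-invariant. Each condition is also witnessed by $j$, $l$ and at most one more column, namely $j+1$, $1$ or $n$. So the chain is generated by $I_3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_sets}]
A language is decidable in deterministic logarithmic space if and only if it is accepted by a deterministic two-way multihead finite automaton \cite{Ha}. Take such an automaton for $\{1^{n-1}\mid n\in S\}$. On the input $1^{n-1}$, with endmarkers at positions $0$ and $n$, the head positions are counters of capacity $n$. A head is on an endmarker exactly when a decrease or an increase fails. Replacing rejection by an endless loop, we get a machine $M_0$ that halts from empty counters if and only if $n\in S$. Now apply Lemma~\ref{lem_clock} and Theorem~\ref{thm_machine}.
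\end{proof}

\begin{ex}
Let $S$ be the set of $n$ such that $n$ and $n+2$ are not both prime. Theorem~\ref{thm_sets} gives a $\Sym$-invariant chain of edge ideals that is eventually Cohen--Macaulay if and only if there are only finitely many twin primes.
\end{ex}

\begin{rem}
By the proof of Lemma~\ref{lem_cones}, all the rings above are equidimensional and Cohen--Macaulay on the punctured spectrum. For the chain in Theorem~\ref{thm_machine}(i), $\pd R_n/I_n$ equals $(c-1)n-2$ or $(c-1)n-1$ according to whether $n\in S(M)$. So the eventual linearity of the projective dimension predicted in \cite[Conjecture 1.3]{LNNR} fails for edge ideals with many rows.
\end{rem}

\section{Undecidability}\label{sec_undec}

A problem is in $\Sigma^0_2$ if it has the form ``there is $N$ such that for all $n$, a decidable condition holds''. It is \emph{$\Sigma^0_2$-complete} if, in addition, every problem in $\Sigma^0_2$ reduces to it by a computable map. Such a problem is not recursively enumerable, and neither is its complement. Let $W_\mu$ be the $\mu$th recursively enumerable set. The problem of whether $W_\mu$ is finite is $\Sigma^0_2$-complete \cite[Chapter IV]{So}.

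To keep the number of rows fixed, we pass $\mu$ to a single machine as a parameter. A \emph{machine with parameter} may also have \emph{load instructions} $(i,t^+)$, which set the $i$th counter to $\mu$ and go to the state $t^+\ne t$. Such machines are run only with capacity $n\ge\mu$. Lemma~\ref{lem_clock} holds for them with the same proof, and the resulting machine does not depend on $\mu$.

\begin{lem}\label{lem_parameter}
Let $M$ be a machine with parameter. There is an integer $c_0$ such that from $\mu\ge1$ one can compute a $\Sym$-invariant chain of squarefree monomial ideals with $c_0$ rows and the following property. For $n\ge\mu$, the ideal $I_n$ is Cohen--Macaulay if and only if $M$, with parameter $\mu$, halts from every configuration of capacity $n$.
\end{lem}

\begin{proof}
We modify the construction in Theorem~\ref{thm_machine}(i) by adding a bit that no rule changes:
\[
A_j=A\times\{0,1\},\qquad D_j=A^T\times\{0,1\}\times\{j\},\qquad\lambda_t(p,\beta,j)=(p(t),\beta).
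\]
Elements of $A_j$ or $D_j$ with $\beta=1$ are called \emph{heavy}. The old rules are kept, with $\beta$ arbitrary. A load instruction $(i,t^+)$ of a state $t$ gives one rule from $t$ to $t^+$. In it, every $E_l$ consists of the points for which $p(t^+)$ arises from $p(t)$ by changing the $i$th entry to $\beta$.

The nodes with exactly $\mu$ heavy entries form a union of components of $\Gamma$. For $n\ge\mu$, summing the $A$-entries defines a surjection $\varphi$ from these nodes onto the configurations. It satisfies (a) and (b) for the parameter $\mu$.

Grade $Z(X_j)$ by giving $x-(o,j)$ degree $1$ if $x$ is heavy, and degree $0$ otherwise. Put $Z(X_0)$ in degree $0$. For $j\ge1$, each factor $Y_j$ of an associated box either contains $(o,j)$, or consists of heavy points only, or contains no heavy point. So $Z(Y_j)$ is a graded subspace, and $Q$ is graded. In Lemma~\ref{lem_components}, the degree of a node is its number of heavy entries. Thus $Q_\mu=0$ if and only if $M$ halts from every configuration. It remains to find a complex whose obstruction space is $Q_\mu$.

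For a box $Y$, let $\Sigma(Y,\nu)$ be generated by the tuples in $\prod_iY_i$ with at most $\nu$ heavy entries. Let $X$ be the full box. We consider the complexes $\Sigma(X,\mu)$, $\Sigma(X,\mu-1)$ and $\Sigma(Y,\mu)$ for the associated boxes $Y$. Each has a facet, because an associated box has at most one factor consisting of heavy points only. Apply Lemma~\ref{lem_join}, taking $b_j=(o,j)$ whenever $j\ge1$ and this point lies in $Y_j$. It shows that each of these complexes $\Sigma(Y,\nu)$ is Cohen--Macaulay of dimension $n$, and that its top homology is the part of $\bigotimes_iZ(Y_i)$ of degree at most $\nu$.

Now apply Lemma~\ref{lem_cones} to $\Sigma=\Sigma(X,\mu)$. As subcomplexes take the $\Sigma(Y,\mu)$ for the associated boxes, indexed as before, and $n$ copies of $\Sigma(X,\mu-1)$, indexed by one new row. The boxes (B1) and (B2) again cover the stars. The obstruction space is $Q_{\le\mu}/Q_{\le\mu-1}=Q_\mu$.

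The Stanley--Reisner ideal $I_n$ of the resulting complex is generated by:
\begin{itemize}
\item the edges of the graph of the boxes, where the new row carries the box $X$;
\item the products of $\mu+1$ distinct heavy variables;
\item the products of a variable of the new row with $\mu$ distinct heavy variables;
\item the products of $(\rho,j)$ with $\mu$ distinct heavy variables outside column $j$, whenever the $j$th factor of the box $(\rho,j)$ consists of heavy points only.
\end{itemize}
These ideals form a $\Sym$-invariant chain generated by $I_{\mu+1}$. Its rows do not depend on $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_undec}]
Whether a given monomial ideal is Cohen--Macaulay is decided by linear algebra over the prime field of $K$. So the problem is in $\Sigma^0_2$.

Counter machines with unbounded capacity can simulate Turing machines \cite{Mi}. Hence there is such a machine $U$, with a distinguished state $u$, that behaves as follows. Started with $\mu$ in its first counter and the other counters empty, it runs forever, enumerates $W_\mu$ without repetition, and visits $u$ once for each element.

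Define $M_0$ by adding a step counter to $U$. First $M_0$ puts $\mu$ into the step counter and into the first counter of $U$. Then it repeatedly tries to increase the step counter. After each success it performs one step of $U$. After a failure it enters an endless loop if $U$ is in the state $u$, and halts otherwise.

With capacity $n\ge\mu$, no counter of $U$ ever exceeds the step counter. So the first $n-\mu$ steps of $U$ are simulated faithfully, and $M_0$ halts unless $U$ is in the state $u$ after these steps. Therefore $M_0$ halts for all $n\gg0$ if and only if $W_\mu$ is finite.

If the initial values are produced by $2\mu$ increasing instructions, then $M_0$ is an ordinary machine computable from $\mu$. Lemma~\ref{lem_clock} and Theorem~\ref{thm_machine} then give the reductions for (i) and (ii). If they are produced by two load instructions, then $M_0$ does not depend on $\mu$. Lemmas~\ref{lem_clock} and~\ref{lem_parameter} then give the reduction for (iii) with $c=c_0$. For $c>c_0$, add unused rows.
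\end{proof}

\section{Chains of bounded dimension}\label{sec_bounded}

We turn to Theorem~\ref{thm_bounded}. The idea is that a column which already occurs often in a multidegree can be repeated or removed without affecting the nonvanishing of local cohomology.

Let $C$ be a functor from finite sets and injections to chain complexes of vector spaces. We say that $C$ has \emph{width at most $d$} if for each $l$ there is a decomposition
\[
C_l(J)=\bigoplus_{U\subseteq J}C_l^U,\qquad C_l^U=0\ \text{ for }|U|>d,
\]
such that every injection $f\colon J\to J'$ maps the summand of $U$ isomorphically onto the summand of $f(U)$. The differential need not respect the decomposition. Write $J^+=J\sqcup\{\bullet\}$. The next lemma is a variant of known stability bounds for FI-modules \cite{CE,GL}, and we give a direct proof.

\begin{lem}\label{lem_width}
Let $C$ have width at most $d$, and put $H(J)=H_l(C(J))$ for some $l$.
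\begin{enumerate}[\rm(i)]
\item If $|J|\ge2d-1$, then $H(J)\to H(J^+)$ is injective.
\item If $|J|\ge2d+1$, then $H(J)$ is spanned by the images of the spaces $H(J\setminus j)$, $j\in J$.
\end{enumerate}
In particular, for $|J|\ge2d$ one has $H(J)\ne0$ if and only if $H(J^+)\ne0$.
\end{lem}

\begin{proof}
We use induction on $d$, for all $l$ at once. If $d=0$, all maps $C(J)\to C(J')$ are isomorphisms. Let $d\ge1$. The functor $C'(J)=C(J^+)/C(J)$ has width at most $d-1$, and there is an exact sequence, natural in $J$,
\[
H_{l+1}(C'(J))\to H(J)\to H(J^+)\to H_l(C'(J))\to H_{l-1}(C(J)).
\]

(i) Let $L(J)$ be the kernel of $H(J)\to H(J^+)$. It is a quotient of $H_{l+1}(C'(J))$. By (ii) for $C'$, it is spanned by the images of the spaces $L(J\setminus j)$ when $|J|\ge2d-1$. These images vanish, because the inclusion $J\setminus j\subseteq J$ factors as $J\setminus j\to(J\setminus j)^+\cong J$.

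(ii) Let $|J|\ge2d$ and $z\in H(J^+)$. By (ii) for $C'$, the image of $z$ in $H_l(C'(J))$ is a sum of classes coming from the spaces $H_l(C'(J\setminus j))$. By (i) in degree $l-1$, each of these classes lifts to $H((J\setminus j)^+)$. After subtracting the lifts from $z$, we are left with a class coming from $H(J)$. This proves (ii) for $J^+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_bounded}]
For every row, some generator of $I_r$ involves only variables of that row, since otherwise $\dim R_n/I_n\ge n$ for all $n\ge r$. So for $n\ge r$, a set of variables containing the support of no monomial of $I_n$ has at most $d=c(r-1)$ elements. Such a set occupies at most $d$ columns. Hence $\dim R_n/I_n$ is constant for $n\ge\max\{r,d\}$.

For the depth we use Takayama's formula \cite[Theorem 1]{Ta}; see also \cite[Section 1]{MT}. We write multidegrees as $c\times n$ matrices and replace their negative entries by $\infty$. Let $G_a$ be the set of positions where $a$ has the entry $\infty$. For a set $F$ of positions, let $a^F$ arise from $a$ by changing the entries in $F$ to $\infty$. Let $\Delta_a$ be the complex of all $F$ disjoint from $G_a$ such that $a^F$ dominates the exponent matrix of no monomial of $I_n$. The formula identifies the $i$th local cohomology of $R_n/I_n$ in degree $a$ with $\rH^{\,i-|G_a|-1}(\Delta_a)$. Thus
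\begin{equation}\label{eq_takayama}
\depth R_n/I_n=\min\{|G_a|+l+1\mid\rH_l(\Delta_a)\ne0\}.
\end{equation}
If $a$ has a finite entry that is at least $w$, then $\Delta_a$ is void or a cone. So we need only matrices with entries in $\{0,\dots,w-1,\infty\}$, for which there are $(w+1)^c$ possible columns. Moreover, $|F\cup G_a|\le d$ for all $F\in\Delta_a$.

Let $\alpha$ be a column with finite entries, and let $b$ be a matrix with at least $r+d$ columns equal to $\alpha$. For a finite set $J$, let $b(J)$ be $b$ with further copies of $\alpha$ indexed by $J$. We claim that for $J\subseteq J'$, the complex $\Delta_{b(J)}$ is the subcomplex of $\Delta_{b(J')}$ induced on the positions of $b(J)$.

A face of the induced subcomplex is clearly in $\Delta_{b(J)}$. Conversely, let $F\in\Delta_{b(J)}$. Since $|F|\le d$, at least $r$ of the columns $\alpha$ of $b$ are disjoint from $F$. Suppose that $b(J')^F$ dominates a generator. This generator occupies at most $r$ columns, so its columns in $J'\setminus J$ can be moved to unused columns $\alpha$ of $b$ disjoint from $F$. Then $b(J)^F$ dominates a generator, a contradiction. This proves the claim.

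The reduced chain complexes of the $\Delta_{b(J)}$ therefore form a functor of $J$. Sorting the faces by the set of columns in $J$ that they meet shows that it has width at most $d$. By Lemma~\ref{lem_width}, adding one more copy of a finite column that already occurs at least $r+3d$ times neither creates nor destroys the nonvanishing of $\rH_l(\Delta_a)$. It does not change $|G_a|$ either.

Now let $n\ge N$, and note that $N\ge(r+3d)(w+1)^c$. A matrix attaining the minimum in \eqref{eq_takayama} for $I_n$ has a column occurring at least $r+3d$ times. This column is finite, because $|G_a|\le d$. Repeating it gives $\depth R_{n+1}/I_{n+1}\le\depth R_n/I_n$. Likewise, a matrix attaining the minimum for $I_{n+1}$ has a finite column occurring at least $r+3d+1$ times. Removing one copy gives the reverse inequality.
\end{proof}

\section{Open problems}\label{sec_open}

Our constructions use many rows, whereas $\Sym$-invariant chains of monomial ideals with one row are well understood. We do not know where the change occurs.

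\begin{problem}
Find the least $c$ for which it is undecidable whether a $\Sym$-invariant chain of monomial ideals with $c$ rows is eventually Cohen--Macaulay.
\end{problem}

For nonzero saturated $\Inc$-invariant chains of monomial ideals with one row, the depth is eventually constant \cite{LN}, but the proof does not say from which index on.

\begin{problem}
Give a computable bound, as in Theorem~\ref{thm_bounded}, for $\Inc$-invariant chains of monomial ideals with $c=1$.
\end{problem}

By Theorem~\ref{thm_undec}(ii), no such bound exists for $\Inc$-invariant chains of bounded dimension when $c$ is arbitrary.

\section{Appendix}

It remains to prove Lemmas~\ref{lem_join} and~\ref{lem_clock}.

\begin{proof}[Proof of Lemma~\ref{lem_join}]
Order $\F$ so that the size of $R(y)=\{y_i\mid y_i\ne b_i\}$ is nondecreasing. A face of $y$ that misses some $y_i\in R(y)$ lies in the earlier facet obtained by replacing $y_i$ by $b_i$. A face that contains $R(y)$ lies in no earlier facet. So this order is a shelling, and $\langle\F\rangle$ is Cohen--Macaulay.

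The tensors $\bigotimes_i(y_i-b_i)$ with $y_i\ne b_i$ for all $i$ form a basis of the $m$-cycles of the full join. The coefficient of such a tensor in a cycle is the coefficient of the facet $y$ in that cycle. Hence a cycle supported on $\F$ involves only tensors with $y\in\F$. Conversely, each of these tensors is supported on $\F$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem_clock}]
Let $M_0$ have $k$ counters and at most $2^e$ states. It has at most $(n+1)^{k+e}$ configurations of capacity $n$, so a halting run has fewer steps than this. Add $k+e$ counters, read as the digits of a clock in base $n+1$. The machine $M$ alternately performs one step of $M_0$ and adds $1$ to the clock. It halts when $M_0$ does.

To add $1$, it tries to increase the lowest digit. If this fails, it empties that digit and passes to the next one. If the increase of the highest digit fails, then $M$ runs a reset routine, which empties all counters and returns to the start state of $M_0$.

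Each of these routines ends after finitely many steps, wherever it is entered and whatever the counters contain. Each complete round without a reset raises the clock by $1$. So from any configuration, $M$ either halts or eventually runs the reset routine from its beginning. After such a reset it simulates the first $(n+1)^{k+e}$ steps of $M_0$ from empty counters. If $M_0$ halts, so does $M$. Otherwise $M$ resets again and runs forever.
\end{proof}

\end{document}
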